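# The relative cohomology of $W(n)$ by diagonalizing a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagci, Kujawa and Nakano used the Luna–Richardson theorem to identify the cohomology ring of $W(n)$ relative to $\mathfrak{gl}_n$ with the symmetric polynomials in $n-1$ variables. We give a one-page elementary proof, which includes finite generation with coefficients. We also give short proofs of their two theorems on support varieties, and realize every conical subvariety by a finite-dimensional module.

## 1. Statements and previous work

Fix $n\ge2$. Let $\mathfrak g=W(n)$ be the complex Lie superalgebra of superderivations of $\Lambda(\xi_1,\dots,\xi_n)$. It has a basis of monomials $\xi_I\partial_j$, of degree $|I|-1$, and parity is degree modulo 2. We identify $\mathfrak g_0$ with $\mathfrak{gl}_n$ by $\xi_i\partial_j=e_{ij}$. The group $G=GL_n$ acts by linear substitution of the $\xi_i$. Let $\mathfrak h\subset\mathfrak g_0$ be the diagonal subalgebra, with coordinates $\varepsilon_1,\dots,\varepsilon_n$. All modules are supermodules that are direct sums of finite-dimensional simple $\mathfrak g_0$-modules.

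The *detecting subalgebra* of [BaKN] is
$$
\mathfrak f=\mathfrak h\oplus\mathfrak f_{\bar1},\qquad
\mathfrak f_{\bar1}=\Big\{a\,\partial_1+\sum_{i=2}^n b_i\,\xi_1\xi_i\partial_i\Big\}.
$$
Put $z_i=ab_i$, a function of degree 2 on $\mathfrak f_{\bar1}$. For $x=x_{-1}+x_1+x_3+\cdots\in\mathfrak g_{\bar1}$, put
$$
\psi_k(x)=\operatorname{tr}\big([x_{-1},x_1]^k\big).
$$

The main theorem is the following [BaKN, Theorems 4.3.1, 4.4.1, 5.6.1, 5.8.1].

**Theorem 1.** *Let $R=H^\bullet(\mathfrak g,\mathfrak g_0;\mathbb C)$.*

*(a) Restriction is an isomorphism of graded algebras*
$$
R\xrightarrow{\ \sim\ }H^\bullet(\mathfrak f,\mathfrak h;\mathbb C)^{\Sigma_{n-1}}=\mathbb C[z_2,\dots,z_n]^{\Sigma_{n-1}}.
$$

*(b) $R=\mathbb C[\mathfrak g_{-1}\oplus\mathfrak g_1]^G=\mathbb C[\psi_1,\dots,\psi_{n-1}]$ is a polynomial ring on generators of degrees $2,4,\dots,2n-2$.*

*(c) For every finite-dimensional module $M$, the $R$-module $H^\bullet(\mathfrak g,\mathfrak g_0;M)$ is finitely generated.*

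Write $\operatorname{Ext}^\bullet(M,N)=H^\bullet(\mathfrak g,\mathfrak g_0;\operatorname{Hom}_{\mathbb C}(M,N))$; see [BKN, §2] for the standard formalism. The *support variety* $V_{\mathfrak g}(M,N)\subseteq\operatorname{MaxSpec}R$ is the zero set of its annihilator. Put $V_{\mathfrak g}(M)=V_{\mathfrak g}(M,M)$, and define $V_{\mathfrak f}(M)$ in the same way from $(\mathfrak f,\mathfrak h)$. In both cases the annihilator of $\operatorname{Ext}^\bullet(M,M)$ is the annihilator of the identity $1_M$.

Let $\mathfrak g_+=\bigoplus_{i>0}\mathfrak g_i$, let $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_+$, and write $\operatorname{Ind}=U(\mathfrak g)\otimes_{U(\mathfrak p)}-$. For dominant $\lambda$, let $L_0(\lambda)$ be the finite-dimensional simple $\mathfrak g_0$-module of highest weight $\lambda$, with $\mathfrak g_+$ acting by zero. The Kac module $K(\lambda)=\operatorname{Ind}L_0(\lambda)$ has a unique maximal submodule, with simple quotient $L(\lambda)$. Serganova's set of *atypical* weights is
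$$
\Omega=\{c\,\varepsilon_k+\varepsilon_{k+1}+\dots+\varepsilon_n : c\in\mathbb C,\ 1\le k\le n\}.
$$

**Theorem 2** ([BaKN, Theorem 7.3.1]). *If $\lambda\notin\Omega$, then $V_{\mathfrak g}(L(\lambda))$ and $V_{\mathfrak f}(L(\lambda))$ are both $\{0\}$. If $\lambda\in\Omega$, they are the whole spaces $V_{\mathfrak g}(\mathbb C)$ and $V_{\mathfrak f}(\mathbb C)$.*

**Theorem 3.** *For every closed conical $X\subseteq\operatorname{MaxSpec}R$ there is a finite-dimensional module $M$ with $V_{\mathfrak g}(M)=V_{\mathfrak g}(M,\mathbb C)=X$.*

### Previous proofs

The proof of Theorem 1 in [BaKN] first removes the components $\mathfrak g_i$, $i\ge2$, by a highest-weight estimate. It then computes fibres of the bracket map $\mathfrak g_{-1}\oplus\mathfrak g_1\to\mathfrak g_0$, finds a closed orbit, and proves that this orbit is principal. After computing the stabilizer and its normalizer, it applies the Luna–Richardson theorem [LR]. Part (c) uses finite generation of covariants of reductive groups. The later papers [Ba, LNZ] build on this computation.

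The structure of the invariant ring in (b) is also known from Gelfand–Fuchs cohomology. Pimenov [Pi, §3] derives it from tensor invariants, the Cauchy and Pieri formulas, and a plethysm computation. He credits an earlier, different argument to Astashkevich and Fuchs [AF]. His argument does not address (a) or (c).

The proof of Theorem 2 in [BaKN] uses rank varieties for a second subalgebra, a spectral sequence, and Serganova's composition series of Kac modules [Se]. In place of Theorem 3, [BaKN, Theorem 8.8.1] gives a possibly infinite-dimensional $M$ with $V_{\mathfrak g}(M,\mathbb C)=X$.

### What is new

All of Theorem 1 follows from one lemma, proved by diagonalizing a matrix and comparing exponents of a scalar $t$. The other inputs are the basic facts on symmetric polynomials and the Hilbert basis theorem. The proof needs no general restriction theorem, no finiteness theorem for reductive groups, and no decomposition of tensor products.

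Our proof of Theorem 2 uses only the PBW theorem and Frobenius reciprocity, and quotes no structure theorem for Kac modules. Theorem 3 strengthens the result of [BaKN], and I have not found it in the literature. No lemma of [BaKN] is used below.

Several ideas are borrowed. Combining density with traces is the classical proof of Chevalley's restriction theorem for $\mathfrak{gl}_n$. The $\psi_k$ are the analogues of the Gelfand–Fuchs cocycles [Fu], and the bracket $[x_{-1},x_1]$ already appears in [BaKN]. The vectors $v_k$ in §3 are the chain of odd reflections behind the typicality criterion of [Se]. The cutting construction in §4 follows Carlson [Ca] and Avramov–Iyengar [AI].

## 2. Proof of Theorem 1

### Cochains as polynomial maps

The relative cochains are $C(M)=\bigoplus_p\operatorname{Hom}_{\mathfrak g_0}(\Lambda_s^p(\mathfrak g/\mathfrak g_0),M)$, where $\Lambda_s$ is symmetric on odd vectors and alternating on even ones. Let $M$ be finite-dimensional. Cochains take values in the sum $M'$ of the simple $\mathfrak g_0$-submodules of $M$ with weights in $\mathbb Z^n$, and $M'$ is a rational $G$-module.

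We have $\mathfrak g/\mathfrak g_0=\mathfrak g_{\bar1}\oplus\mathfrak u$, where $\mathfrak u=\mathfrak g_2\oplus\mathfrak g_4\oplus\cdots$. So a cochain is a $G$-equivariant polynomial map
$$
\phi:\mathfrak g_{\bar1}\longrightarrow\Lambda(\mathfrak u^*)\otimes M'.
$$
Its degree is its polynomial degree plus its exterior degree. Cup product with a scalar-valued polynomial of even degree is ordinary multiplication.

Likewise, the cochains of $(\mathfrak f,\mathfrak h)$ with trivial coefficients are the $\mathfrak h$-invariant polynomials on $\mathfrak f_{\bar1}$. Since $a$ has weight $\varepsilon_1$ and each $b_i$ has weight $-\varepsilon_1$, they form the ring $\mathbb C[z]=\mathbb C[z_2,\dots,z_n]$. This ring lies in even degrees, so it equals $H^\bullet(\mathfrak f,\mathfrak h;\mathbb C)$.

### The lemma

The element $\tau(t)=\operatorname{diag}(1,t,\dots,t)\in G$ multiplies $\xi_I\partial_j$ by $t^w$, with exponent
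$$
w=|I\setminus\{1\}|-|\{j\}\setminus\{1\}|.
$$
If $|I|\ge2$, then $w\ge0$, with equality only for the monomials $\xi_1\xi_i\partial_j$ with $i,j\ge2$. In particular, all exponents on $\mathfrak u$ are positive.

Let $\mathfrak n$ be the span of the odd monomials with $w>0$. For a cochain $\phi$, put
$$
s(z)=\partial_1+\sum_{i=2}^n z_i\,\xi_1\xi_i\partial_i,\qquad
\tilde\phi(z,y)=\phi\big(s(z)+y\big)\quad(y\in\mathfrak n).
$$

**Lemma 4.** *The map $\phi\mapsto\tilde\phi$ is injective. If all exponents of $\tau$ on $M'$ are at most $m$, then every nonzero term of $\tilde\phi$ of degree $d$ in $y$ and exterior degree $q$ satisfies $d+q\le m$.*

*Proof.* The group $G$ is transitive on $\mathfrak g_{-1}\setminus\{0\}$. So every $x\in\mathfrak g_{\bar1}$ with $x_{-1}\ne0$ is conjugate to an element
$$
\partial_1+\xi_1A+y,\qquad A\in\mathfrak{gl}_{n-1}=\langle\xi_i\partial_j: i,j\ge2\rangle,\quad y\in\mathfrak n.
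$$
The subgroup $GL_{n-1}$ fixes $\xi_1$ and $\partial_1$ and acts on $A$ by conjugation. It preserves $\mathfrak n$, because it commutes with $\tau$. Diagonalizable matrices are dense, so the $G$-conjugates of the points $s(z)+y$ are dense in $\mathfrak g_{\bar1}$. This proves injectivity.

Since $\tau(t)$ fixes $s(z)$, equivariance gives
$$
\tilde\phi(z,\tau(t)y)=\tau(t)\,\tilde\phi(z,y).
$$
Expand in eigenbases for $\tau$, and take a term of degree $d$ in $y$ and exterior degree $q$. On the left it is multiplied by a power of $t$ with exponent at least $d$. On the right the exponent is at most $m-q$, since all exponents on $\mathfrak u^*$ are negative. Hence $d\le m-q$. ∎

### Proof of (a) and (b)

Take $M=\mathbb C$ and $m=0$. By the lemma, $\tilde\phi$ is scalar-valued and independent of $y$. It is therefore the restriction of $\phi$ to $\mathfrak f$, written as a polynomial in $z$ by setting $a=1$. So restriction is an injective homomorphism of graded algebras $C(\mathbb C)\to\mathbb C[z]$.

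Its image consists of symmetric polynomials, because the permutation matrices in $GL_{n-1}$ permute the $z_i$. Conversely, $\psi_k$ is $G$-invariant, so it is a cochain, of degree $2k$. Since
$$
\Big[\partial_1,\sum_{i\ge2} z_i\,\xi_1\xi_i\partial_i\Big]=\operatorname{diag}(0,z_2,\dots,z_n),
$$
it restricts to $z_2^k+\dots+z_n^k$. These power sums, for $1\le k\le n-1$, freely generate the symmetric polynomials. Hence
$$
C(\mathbb C)=\mathbb C[\psi_1,\dots,\psi_{n-1}]\xrightarrow{\ \sim\ }\mathbb C[z]^{\Sigma_{n-1}}.
$$
All cochains have even degree, so the differential vanishes and $R=C(\mathbb C)$. Finally, the inclusions
$$
\mathbb C[\psi_1,\dots,\psi_{n-1}]\subseteq\mathbb C[\mathfrak g_{-1}\oplus\mathfrak g_1]^G\subseteq C(\mathbb C)
$$
must be equalities.

### Proof of (c)

The lemma gives an embedding
$$
C(M)\hookrightarrow\mathbb C[z]\otimes\big(\mathbb C[\mathfrak n]_{\le m}\otimes\Lambda(\mathfrak u^*)\otimes M'\big).
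$$
It is $R$-linear, where $R\cong\mathbb C[z]^{\Sigma_{n-1}}$ acts on the first factor. That factor is a finite $R$-module, and the space in parentheses is finite-dimensional. As $R$ is Noetherian, $C(M)$ is a Noetherian $R$-module. The differential is $R$-linear by the Leibniz rule, so the cohomology is finitely generated. ∎

## 3. Proof of Theorem 2

By Frobenius reciprocity, for a $\mathfrak p$-module $Z$ we have $\operatorname{Ext}^p(\operatorname{Ind}Z,N)=H^p(\mathfrak p,\mathfrak g_0;\operatorname{Hom}_{\mathbb C}(Z,N))$. Thus
$$
\operatorname{Ext}^p(\operatorname{Ind}Z,N)\ \text{ is a subquotient of }\ \operatorname{Hom}_{\mathfrak g_0}\big(\Lambda_s^p(\mathfrak g_+)\otimes Z,\,N\big).\tag{1}
$$
The Euler element $e=\sum\xi_i\partial_i\in\mathfrak g_0$ acts on $\Lambda_s^p(\mathfrak g_+)$ with eigenvalues at least $p$. From now on, complex eigenvalues are compared by their real parts.

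### A chain of vectors

Write $K=K(\lambda)=\Lambda(\partial_1,\dots,\partial_n)\otimes L_0(\lambda)$ and $L=L(\lambda)$. A bar denotes the image in $L$. Let $v_n$ be a highest weight vector of $L_0(\lambda)$, so $\bar v_n\ne0$. Put $v_{k-1}=\partial_kv_k$ for $k=n,\dots,1$. Then $v_k$ has weight
$$
\mu_k=\lambda-\varepsilon_{k+1}-\dots-\varepsilon_n.
$$
Thus $\lambda\in\Omega$ if and only if $\mu_k\in\mathbb C\varepsilon_k$ for some $k\ge1$.

Fix $k\ge1$. Choose $h=\sum c_i\xi_i\partial_i$ with real $c_1>\dots>c_n$, where $c_k=0$ and the other $c_i$ are linearly independent over $\mathbb Q$. The eigenvalue of $\operatorname{ad}h$ on $\xi_I\partial_j$ is $\sum_{i\in I}c_i-c_j$. So the centralizer of $h$ is
$$
\mathfrak f^{(k)}=\mathfrak h\oplus\langle\,\partial_k,\ \xi_k\xi_j\partial_j\ (j\ne k)\,\rangle,
$$
and $\mathfrak f^{(1)}=\mathfrak f$.

The top eigenspace of $h$ on $L_0(\lambda)$ is $\mathbb Cv_n$, and $\partial_i$ has eigenvalue $-c_i$. So the top eigenspace of $h$ on $K$ is $T=\langle v_k,v_{k-1}\rangle$, which is therefore stable under $\mathfrak f^{(k)}$. For $j\ne k$, the element $\xi_k\xi_j\partial_j$ kills $v_k$, because $\mu_k+\varepsilon_k$ is not a weight of $T$. Since $[\xi_k\xi_j\partial_j,\partial_k]=\xi_j\partial_j$, we get
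$$
(\xi_k\xi_j\partial_j)\,v_{k-1}=\mu_k(\xi_j\partial_j)\,v_k\qquad(j\ne k).\tag{2}
$$
In particular,
$$
\bar v_k\ne0\ \text{ and }\ \mu_k\notin\mathbb C\varepsilon_k\quad\Longrightarrow\quad\bar v_{k-1}\ne0.\tag{3}
$$

### The case $\lambda\notin\Omega$

By (3), $\bar v_0\ne0$. Applying suitable $\partial_i$ shows that every nonzero submodule of $K$ meets $\partial_1\cdots\partial_nL_0(\lambda)$. This space is a simple $\mathfrak g_0$-module containing $v_0$. So every nonzero submodule contains $v_0$, and therefore $K=L$.

The eigenvalues of $e$ on $K$ are at most $\lambda(e)$. By (1), $\operatorname{Ext}^p(L,L)=0$ for $p>0$. Hence every $\psi_k$ kills $1_L$. By restriction, every power sum $\sum z_i^k$ with $k\ge1$ kills $1_L$ over $\mathfrak f$. In each case the only common zero of these functions is the origin. Both annihilators are proper homogeneous ideals, so both varieties equal $\{0\}$.

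### The case $\lambda\in\Omega$

Take the largest $k$ with $\mu_k\in\mathbb C\varepsilon_k$. By (3), $\bar v_k\ne0$.

By (2) and $\partial_k^2=0$, the line $\mathbb Cv_{k-1}$ is stable under $\mathfrak f^{(k)}$. It lies in $T$, so the eigenspaces of $\operatorname{ad}h$ with positive eigenvalue kill it. The PBW theorem now gives
$$
U(\mathfrak g)v_{k-1}\cap T=\mathbb Cv_{k-1}.
$$
So $v_{k-1}$ generates a proper submodule, and $\bar v_{k-1}=0$.

It follows that the line $\mathbb C\bar v_k$ is a whole eigenspace of $h$ on $L$, and hence a direct summand of $L$ over $\mathfrak f^{(k)}$. The $\mathfrak{sl}_n$-action on $L$ integrates to $SL_n$, and a signed permutation matrix in $SL_n$ carries $\mathfrak f^{(k)}$ to $\mathfrak f$. Thus $L$ has a one-dimensional direct summand $\ell$ over $\mathfrak f$.

The resulting projection $\pi:\operatorname{End}_{\mathbb C}(L)\to\operatorname{End}_{\mathbb C}(\ell)=\mathbb C$ is $\mathfrak f$-linear and sends $1_L$ to $1$. Therefore $\pi_*(\eta\cdot1_L)=\eta$ for every $\eta\in H^\bullet(\mathfrak f,\mathfrak h;\mathbb C)$, so the annihilator of $1_L$ over $\mathfrak f$ is zero. If $\zeta\in R$ kills $1_L$, then so does its restriction, and Theorem 1(a) gives $\zeta=0$. Both varieties are therefore the whole space. ∎

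## 4. Proof of Theorem 3

Call a finite-dimensional module $Q$ *small* if, for each finite-dimensional $N$, we have $\operatorname{Ext}^p(Q,N)=0$ for $p\gg0$. By (1), $\operatorname{Ind}Z$ is small whenever $Z$ is finite-dimensional. Small modules will replace the projectives, which can be infinite-dimensional.

**Lemma 5.** *For finite-dimensional modules $A$ and $B$, there is a surjection $Q\to A$ with $Q$ small and $\operatorname{Ext}^{>0}(Q,B)=0$.*

*Proof.* Let $P=U(\mathfrak p)\otimes_{U(\mathfrak g_0)}A=U(\mathfrak g_+)\otimes A$. Using the $\mathbb Z$-grading of $\mathfrak g$, put $J=U(\mathfrak g_+)_{>r}\otimes A$. This is a $\mathfrak p$-submodule of finite codimension.

For large $r$, the eigenvalues of $e$ on $J$ exceed all those on $A$ and $B$. Then the action map $P\to A$ kills $J$, and $\operatorname{Ext}^\bullet(\operatorname{Ind}J,B)=0$ by (1). So $Q=\operatorname{Ind}(P/J)$ is small and maps onto $A$. Since $\operatorname{Ind}P=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}A$ is projective, the long exact sequence gives $\operatorname{Ext}^{>0}(Q,B)=0$. ∎

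### Cutting by one class

Let $M$ be finite-dimensional, and let $\zeta\in R$ have even degree $d>0$. Repeated use of Lemma 5 with $B=M$ gives an exact sequence
$$
0\to Y\to Q_{d-1}\to\dots\to Q_0\to M\to0.
$$
For finite-dimensional $N$, the iterated connecting map $\delta:\operatorname{Ext}^p(Y,N)\to\operatorname{Ext}^{p+d}(M,N)$ is bijective for $p\gg0$. It is surjective for $p=0$ and $N=M$. Choose an even map $f:Y\to M$ with $\delta(f)=\zeta\cdot1_M$. Let $M_\zeta$ be the kernel of the surjection $Y\oplus Q_0\to M$ given by $f$ and $Q_0\to M$.

Put $E=\operatorname{Ext}^\bullet(M,N)$. By naturality, $\delta\circ f^*$ is multiplication by $\zeta$ on $E$, up to sign. So for $p\gg0$ the long exact sequence reads
$$
E^p\xrightarrow{\ \zeta\ }E^{p+d}\longrightarrow\operatorname{Ext}^p(M_\zeta,N)\longrightarrow E^{p+1}\xrightarrow{\ \zeta\ }E^{p+d+1}.
$$
By Theorem 1(c) and Nakayama's lemma, $E/\zeta E$ has support $V_{\mathfrak g}(M,N)\cap\{\zeta=0\}$. The kernel of $\zeta$ on $E$ is supported inside the same set. Discarding finitely many degrees affects supports only at the origin. Hence
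$$
V_{\mathfrak g}(M_\zeta,N)=V_{\mathfrak g}(M,N)\cap\{\zeta=0\}\quad\text{away from the origin.}
$$

### Conclusion

If $X$ is empty, take $M=0$. Otherwise $X$ is the zero set of finitely many homogeneous classes of positive even degree. Start with $\mathbb C$ and cut by each class in turn. Then add, as a direct summand, a small module that maps onto $\mathbb C$. The result is a finite-dimensional $M$ such that, for every finite-dimensional $N$,
$$
V_{\mathfrak g}(M,N)=V_{\mathfrak g}(\mathbb C,N)\cap X\quad\text{away from the origin.}
$$
Also $0\in V_{\mathfrak g}(M,\mathbb C)$, since $\operatorname{Hom}_{\mathfrak g}(M,\mathbb C)\ne0$. Taking $N=\mathbb C$ and then $N=M$ gives
$$
X=V_{\mathfrak g}(M,\mathbb C)\subseteq V_{\mathfrak g}(M)\subseteq X.
$$
The middle inclusion holds because a class that kills $1_M$ kills $\operatorname{Ext}^\bullet(M,\mathbb C)$. ∎

**Remark.** The same argument proves the classical case of [BaKN, Theorem 8.8.1], where cohomology is relative to $\mathfrak g_{\bar0}$. There, finite generation is [BKN, §2.5], and Lemma 5 holds with the finite-dimensional projective module $Q=U(\mathfrak g)\otimes_{U(\mathfrak g_{\bar0})}A$. Squaring the equations of $X$ makes their degrees even.

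## References

[AF] A. Astashkevich and D. Fuchs, *On the cohomology of the Lie superalgebra $W(m|n)$*, in Unconventional Lie Algebras, Adv. Soviet Math. 17, AMS, 1993.

[AI] L. Avramov and S. Iyengar, *Constructing modules with prescribed cohomological support*, Illinois J. Math. 51 (2007), 1–20.

[Ba] I. Bagci, *On cohomology and support varieties for Lie superalgebras*, arXiv:1009.3534.

[BaKN] I. Bagci, J. Kujawa and D. Nakano, *Cohomology and support varieties for Lie superalgebras of type $W(n)$*, arXiv:0806.3740.

[BKN] B. Boe, J. Kujawa and D. Nakano, *Cohomology and support varieties for Lie superalgebras*, Trans. Amer. Math. Soc. 362 (2010), 6551–6590; arXiv:math/0609363.

[Ca] J. Carlson, *The variety of an indecomposable module is connected*, Invent. Math. 77 (1984), 291–299.

[Fu] D. Fuks, *Cohomology of Infinite-Dimensional Lie Algebras*, Consultants Bureau, 1986.

[LNZ] G. Lehrer, D. Nakano and R. Zhang, *Detecting cohomology for Lie superalgebras*, arXiv:1010.3028.

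[LR] D. Luna and R. Richardson, *A generalization of the Chevalley restriction theorem*, Duke Math. J. 46 (1979), 487–496.

[Pi] S. Pimenov, *Gelfand–Fuchs cohomology for affine superspaces $\mathbb A^{n,1}$*, arXiv:2210.16585.

[Se] V. Serganova, *On representations of Cartan type Lie superalgebras*, Amer. Math. Soc. Transl. (2) 213 (2005), 223–239.
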